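\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\xs}{x^{\star}}
\newcommand{\zs}{z^{\star}}
\newcommand{\Halve}{\textsc{Halve}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\sgn}{sgn}

\title{Clipped Momentum for $\ell_p$-norm Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Adil, Kyng, Peng and Sachdeva that, for
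every $p\in(1,\infty)$, the problem $\min_{Ax=b}\norm{x}_p$ in $m$ variables can
be solved to high accuracy with $\Otil_p(m^{\theta})$ linear system solves, where
$\theta=\frac{|p-2|}{2p+|p-2|}<\frac13$.

The algorithm is accelerated gradient descent with clipped steps, preconditioned
by the largest value each coordinate has taken so far. It has no residual problem,
width reduction, proximal subproblem or line search. The analysis uses one
potential function and two scalar inequalities.

The running times in their theorem follow as well. Between restarts only
$O_p(m^{2/3})$ entries of the preconditioner change, so one stored inverse replaces
inverse maintenance and gives time
$\Otil_p(m^{\omega}+m^{2+\theta})\le\Otil_p(m^{\max\{\omega,7/3\}})$. On graphs the
time is $\Otil_p(m^{1+\theta})$.
\end{abstract}

\tableofcontents

\section{Introduction}

Accelerated gradient descent can be analyzed in a few lines when one quadratic form
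bounds the Hessian of the objective everywhere. Without such a bound, fast methods
are usually built in layers. An outer scheme poses a nonlinear subproblem, and an
inner scheme, with an analysis of its own, solves it. A basic example is
$\ell_p$-norm regression,
\begin{equation}\label{eq:primal}\tag{$*$}
  \min_{x\in\R^m:\ Ax=b}\ \norm{x}_p^p ,
\end{equation}
where $A\in\R^{n\times m}$, $n\le m$, and the constraints are feasible. For
$0<\eps\le 1/2$, a feasible point is \emph{$\eps$-approximate} if its value is at
most $1+\eps$ times the optimum.

Bubeck, Cohen, Lee and Li~\cite{BCLL18} solved \eqref{eq:primal} with
$\Otil_p(m^{|1/2-1/p|})$ linear system solves.\footnote{Constants in $O_p(\cdot)$
depend only on $p$, and $\Otil$ also suppresses powers of $\log(m/\eps)$. We count
operations on real numbers, including powers, at unit cost. We write $\omega\ge2$
for an exponent such that $m\times m$ matrices can be multiplied in $O(m^\omega)$
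operations.} Adil, Kyng, Peng and Sachdeva~\cite{AKPS19} lowered the exponent to
\[
  \theta=\frac{|p-2|}{2p+|p-2|},
\]
and derived fast algorithms for dense matrices and for graphs. We show that all
three results can be reached without a nonlinear subproblem.

\subsection{Contributions}

\paragraph{Iteration Count for $\ell_p$-Regression.}
The central statement is the following.

\begin{theorem}\label{thm:main}
For every $p\in(1,\infty)$, an $\eps$-approximate solution to \eqref{eq:primal} can
be found in $O_p(m^{\theta}\log\frac m\eps)$ iterations. An iteration consists of at
most two solves in a matrix $AWA^\top$ with $W$ positive and diagonal, $O(1)$
products of $A$ or $A^\top$ with a vector, and $O(m)$ other operations.
\end{theorem}

The case $p=2$ is a single solve. Section~\ref{sec:main} proves the case $p>2$, and
Section~\ref{sec:smallp} deduces the case $p<2$ by duality.

\paragraph{General Matrices.}
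The linear systems that arise are low-rank changes of a fixed one. This gives the
next bound with no data structure.

\begin{theorem}\label{thm:dense}
For every $p\in(1,\infty)$ and explicitly given $A$, an $\eps$-approximate solution
to \eqref{eq:primal} can be found in time $\Otil_p(m^\omega+m^{2+\theta})$.
\end{theorem}

For $p>2$ the exponent in \cite[Theorem 6.1]{AKPS19} is
$\max\{\omega,\,2+\frac{p-10+4\omega}{3p-2}\}$. Ours is never larger, and it is
smaller if $2<\omega<7/3$.\footnote{A recent preprint~\cite{Ope26} announces that
the matrix multiplication exponent is at most $9/4$. We do not rely on it.}

\paragraph{$p$-Norm Flows and Voltages.}
On graphs the systems are Laplacian, and the algorithm tolerates the errors of a
fast solver.

\begin{theorem}\label{thm:graphs}
For every $p\in(1,\infty)$, $\eps$-approximate minimum $\ell_p$-norm flows and
voltages on an undirected graph with $m$ edges can be found, with high probability,
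in time $\Otil_p(m^{1+\theta})$.
\end{theorem}

\subsection{Comparison to Previous Works}

\paragraph{Iterative Refinement and Reweighting.}
The proof in \cite{AKPS19}, streamlined in \cite{AKPS24}, reduces
\eqref{eq:primal} to residual problems and searches for the value of each. It solves
them by multiplicative weights with the width reduction of Christiano et
al.~\cite{CKMST11}, playing two potentials against each other. The simplest earlier
proof we know is that of Ene, Nguyen and Vladu~\cite{ENV25}. It keeps the residual
problems and the search, and uses a primal-dual reweighting method as the inner
solver. That solver treats small and large weight updates separately, relies on a
lower bound for the growth of electrical energy, and ends with an iterate, an
average of selected iterates, or a dual certificate.

We need none of these components. From this line of work we keep the use of
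increasing resistances, the duality for $p<2$, and the local approximation of
$|x|^p$ from \cite{AKPS19,APS19}, which we reprove as Lemma~\ref{lem:scalar}(a).

\paragraph{Accelerated Methods.}
A second route~\cite{CJJ+20,JLS22,ABJS24} restarts an accelerated proximal point
method of Monteiro--Svaiter type. Every step calls an inner iterative solver for a
nonlinear proximal problem. We keep the restarts and replace the proximal step by
one preconditioned gradient step.

Our loop is assembled from known devices. It is Nesterov's method~\cite{Nes83} in
dual averaging form~\cite{Nes09}. That dual averaging permits a growing diagonal
metric is familiar from AdaGrad~\cite{DHS11} and its accelerated
versions~\cite{JRGS20}. Our treatment of a clipped step is the \emph{momentum
damping} of Carmon, Hausler, Jambulapati, Jin and Sidford~\cite{CHJJS22}, which
\cite{ABJS24} applied to regression. The contribution here is the choice of metric,
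together with Lemmas~\ref{lem:step} and~\ref{lem:radius}, which show that with this
choice a gradient step is enough. For functions with Lipschitz Hessian,
Doikov~\cite{Doi26} recently gave a different accelerated method that uses one linear
solve per step.

\paragraph{Inverse Maintenance.}
The running time for general matrices in \cite{AKPS19,AKPS24} comes from a lazy
update schedule, in the tradition of \cite{Vai89,LS15}, and a count of the updates at
every scale. We use only the Woodbury identity on which such schemes are based. For
small $\omega$, robust interior point methods~\cite{LSZ19} can be faster than
Theorem~\ref{thm:dense}, so our claim there is one of simplicity.

\paragraph{Dependence on Other Parameters.}
As in \cite{AKPS19}, we regard $p$ as a constant. Our iteration count hides a factor
exponential in $\max\{p,\frac p{p-1}\}$. The later bounds of \cite{AKPS24,ENV25} are
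polynomial in $p$, and \cite{JLS22} replaces $m$ by the smaller dimension in
overconstrained problems. We do not pursue these refinements.

\section{Technical Overview}

\paragraph{Choosing the Metric.}
Let $p>2$, and suppose that $x_0$ has additive error at most $1$. We want to halve
the error in $O(T)$ steps. By uniform convexity, the vector $e$ from $x_0$ to the
optimum has $\norm e_p=O_p(1)$. Accelerated gradient descent would succeed with a
diagonal metric $R$ that dominates the Hessian and has $e^\top Re\lesssim T^2$. We
take $R_{ii}\approx w_i^{p-2}$, where $w_i$ is the larger of a floor $\rho$ and the
greatest value of $|x_i|$ seen so far. Each iterate adds only $O_p(1)$ to $e^\top Re$,
and the floor adds $O_p(\rho^{p-2}m^{1-2/p})$.

\paragraph{Clipping the Steps.}
This metric dominates the Hessian only near the current point $x$, which causes two
difficulties. First, a gradient step may be long. We clip it to squared $R$-length
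about $\rho^p$, and a clipped step lowers the potential by about that much. This is
enough if $\rho^p=1/T$. Second, momentum may carry the point $y$ where the gradient
is taken far from $x$. But then the convexity inequality between $x$ and $y$ has a
large slack, which pays for the larger Hessian at $y$. What remains is the condition
$(m/T)^{1-2/p}\lesssim T^2$, that is, $T\gtrsim m^{\frac{p-2}{3p-2}}$.

\paragraph{Reusing One Inverse.}
Each iterate differs from $x_0$ by more than $\rho$ in only $O_p(T)$ coordinates. So
$O_p(T^2)\le O_p(m^{2/3})$ weights ever change. Gaussian elimination on a matrix of
that size costs no more than one dense matrix-vector product.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Absolute values, powers, maxima and inequalities of vectors are taken entrywise. For
a positive diagonal matrix $R$, put $\ip uv_R=u^\top Rv$ and $\norm v_R^2=\ip vv_R$.

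In Sections~\ref{sec:prelim}--\ref{sec:dense} we fix $p>2$, an affine subspace
$X\subseteq\R^m$ parallel to a linear subspace $V$, and a function
\[
  f(x)=\norm x_p^p-\ip cx .
\]
The linear term is needed only for duality. Let $\xs$ minimize $f$ on $X$, and put
$\err(x)=f(x)-f(\xs)$.

\begin{definition}[Preconditioner]
Let $K_R=B(B^\top RB)^{-1}B^\top$, where the columns of $B$ are a basis of $V$.
\end{definition}

The matrix $K_R$ is symmetric with range $V$, and $\ip gv=\ip{K_Rg}v_R$ for all
$v\in V$. Completing the square gives
\begin{equation}\label{eq:var}
  g^\top K_Rg=\norm{K_Rg}_R^2=\max_{v\in V}\ \bigl(2\ip gv-\norm v_R^2\bigr).
\end{equation}
In particular $g^\top K_Rg$ is nonincreasing in $R$. For the two subspaces we need,
applying $K_R$ takes one linear system solve:
\begin{equation}\label{eq:K}
  K_R=\begin{cases}
    R^{-1}-R^{-1}A^\top(AR^{-1}A^\top)^{+}AR^{-1} & \text{if } V=\ker A,\\
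    A^\top(ARA^\top)^{+}A & \text{if } V=\im A^\top .
  \end{cases}
\end{equation}

\begin{definition}[Divergence and local size]
For $x,y,s\in\R^m$, let
\[
  D(x,y)=f(x)-f(y)-\ip{\nabla f(y)}{x-y},\qquad
  N_y(s)=\sum_i\bigl(|y_i|^{p-2}s_i^2+|s_i|^p\bigr).
\]
\end{definition}

Besides convexity, we use two properties of $f$. Both are inequalities in one
coordinate, and Appendix~\ref{sec:missing} verifies them.

\begin{lemma}\label{lem:scalar}
Let $C=8^p$. For all $x,y,s\in\R^m$,
\begin{enumerate}
\item[(a)] $C^{-1}N_y(x-y)\le D(x,y)\le C\,N_y(x-y)$,
\item[(b)] $N_y(s)\le C\bigl(N_x(s)+\norm{x-y}_p^p\bigr)$.
\end{enumerate}
\end{lemma}

Since $\nabla f(\xs)$ is orthogonal to $V$, we have $\err(x)=D(x,\xs)$ on $X$. Hence
\begin{equation}\label{eq:close}
  \norm{x-\xs}_p^p\le N_{\xs}(x-\xs)\le C\err(x)\qquad\text{for all }x\in X .
\end{equation}

\section{Main Iterative Algorithm}\label{sec:main}

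Theorem~\ref{thm:main} comes from repeated calls to Algorithm~\ref{alg:halve}, whose
guarantee is as follows.

\begin{theorem}[Halving the error]\label{thm:halve}
Let $x_0\in X$ and $\nu>0$ satisfy $\err(x_0)\le\nu$. Then $\Halve(x_0,\nu)$ returns
$x\in X$ with $\err(x)\le\nu/2$, after $O_p(m^{\frac{p-2}{3p-2}})$ iterations.
\end{theorem}

\begin{algorithm}[ht]
\caption{Clipped Momentum}\label{alg:halve}
\begin{algorithmic}[1]
\Procedure{Halve}{$x_0,\nu$}
\State $L\gets4C^3$,\quad $T\gets\lceil4C^6m^{\frac{p-2}{3p-2}}\rceil$,\quad
       $\tau\gets1/T$,\quad $\rho\gets(\tau\nu)^{1/p}$
\State $x\gets x_0$,\quad $G\gets0$,\quad $w\gets|x_0|+\rho\mathbf 1$
       \Comment{$R$ always denotes $L\Diag(w^{p-2})$}
\For{$4T$ iterations}
  \State $y\gets(1-\tau)x+\tau x_0-K_RG$ \Comment{momentum}
  \State $g\gets\nabla f(y)$
  \State $d\gets-\gamma K_Rg$, for the largest $\gamma\in(0,1]$ that gives
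         $\norm d_R^2\le\tau\nu$ \Comment{clipped step}
  \State $G\gets G+\gamma g$
  \State $x\gets$ whichever of $x$ and $(1-\gamma)x+\gamma(y+d)$ has smaller $f$
  \State $w\gets\max\{w,|x|\}$
\EndFor
\State\Return $x$
\EndProcedure
\end{algorithmic}
\end{algorithm}

Three facts can be read from the pseudocode.
\begin{itemize}
\item The points $x$ and $y$ lie in $X$, and $\err(x)\le\nu$ never increases.
\item The weights never decrease, and $w\ge|x|$ and $w\ge\rho\mathbf 1$ at the start
      of each iteration.
\item We have $\norm d_R^2\le\tau\nu=\rho^p$, with equality unless $\gamma=1$.
\end{itemize}
Throughout, $e=\xs-x_0\in V$. In statements about one iteration, $x$, $G$ and $R$
have their values from the start of it.

\subsection{Properties of the Metric}

The first lemma takes the place of smoothness. It holds however far $y$ is from $x$.

\begin{lemma}\label{lem:step}
In every iteration, $D(y+d,y)\le\frac14\bigl(\norm d_R^2+D(x,y)\bigr)$.
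\end{lemma}

\begin{proof}
Put $s=\sqrt L\,d$, so that $\sum_iw_i^{p-2}s_i^2=\norm d_R^2\le\rho^p$. As
$w_i\ge\rho$, this forces $|s_i|\le\rho\le w_i$. Also $|x|\le w$, and so
$N_x(s)\le2\norm d_R^2$. Since $N_y(d)\le N_y(s)/L$, Lemma~\ref{lem:scalar} gives
\[
  D(y+d,y)\le\frac CL\,N_y(s)
  \le\frac{C^2}L\bigl(2\norm d_R^2+\norm{x-y}_p^p\bigr)
  \le\frac{C^3}L\bigl(\norm d_R^2+D(x,y)\bigr).\qedhere
\]
\end{proof}

The second lemma says that the optimum stays within reach as the metric grows. This
is where the exponent arises.

\begin{lemma}\label{lem:radius}
At all times, $\norm e_R^2\le T^2\nu/2$.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_{4T}$ be the successive values of $x$. By
Lemma~\ref{lem:scalar}(b) and \eqref{eq:close},
\[
  N_{x_t}(e)\le C\bigl(N_{\xs}(e)+\norm{x_t-\xs}_p^p\bigr)\le2C^2\nu .
\]
By H\"older's inequality and \eqref{eq:close},
$\rho^{p-2}\norm e_2^2\le\rho^{p-2}m^{1-2/p}(C\nu)^{2/p}\le C\nu\,(m/T)^{1-2/p}$.
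Finally $w\le\rho\mathbf 1+\max_t|x_t|$, so
\[
  \norm e_R^2\le2^{p-2}L\Bigl(\rho^{p-2}\norm e_2^2+\sum_{t=0}^{4T}N_{x_t}(e)\Bigr)
  \le C^6\bigl((m/T)^{1-2/p}+T\bigr)\,\nu ,
\]
where we used $4T+1\le5T$ and $10\cdot2^p\le C$. Our choice of $T$ satisfies
$T^{3-2/p}\ge4C^6m^{1-2/p}$ and $T\ge4C^6$. So each of the two terms contributes at
most $T^2\nu/4$.
\end{proof}

\subsection{Analysis of the Potential}

\begin{definition}[Potential]
Let $\Phi=\err(x)+\frac12G^\top K_RG+\tau\ip Ge$.
\end{definition}

\begin{lemma}\label{lem:potential}
Every iteration decreases $\Phi$ by at least
$\gamma\tau\err(x)+\frac14\norm d_R^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:var}, raising the weights at the end of the iteration cannot increase
$\Phi$. So we may hold $R$ fixed. The update of $G$ changes $\Phi$ by
\begin{equation}\label{eq:dG}
  \gamma\ip g{K_RG+\tau e}+\tfrac12\norm d_R^2 .
\end{equation}
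The definition of $y$ says that $K_RG+\tau e=(1-\tau)(x-y)+\tau(\xs-y)$. Since
$g=\nabla f(y)$ and $D(\xs,y)\ge0$,
\begin{equation}\label{eq:convex}
  \ip g{K_RG+\tau e}\le f(x)-f(y)-\tau\err(x)-(1-\tau)D(x,y).
\end{equation}
By convexity, and because $\gamma\ip gd=-\norm d_R^2$, the update of $x$ changes
$\Phi$ by at most
\begin{equation}\label{eq:dx}
  \gamma\bigl(f(y+d)-f(x)\bigr)
  =\gamma\bigl(f(y)-f(x)+D(y+d,y)\bigr)-\norm d_R^2 .
\end{equation}
The total change is therefore at most
\[
  -\gamma\tau\err(x)-\tfrac12\norm d_R^2
  +\gamma\bigl(D(y+d,y)-(1-\tau)D(x,y)\bigr).
\]
As $\gamma\le1$ and $1-\tau\ge\frac14$, Lemma~\ref{lem:step} bounds the last term by
$\frac14\norm d_R^2$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:halve} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:halve}]
Suppose that the output, and hence every iterate, has error above $\nu/2$. In each
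iteration $\gamma=1$ or $\norm d_R^2=\tau\nu$. Either way, $\Phi$ drops by at least
$\tau\nu/4$, by Lemma~\ref{lem:potential}. It starts at $\err(x_0)\le\nu$, so after
$4T$ iterations $\Phi\le0$. But \eqref{eq:var} with $g=G$ and $v=-\tau e$, followed by
Lemma~\ref{lem:radius}, gives
\[
  \Phi\ge\err(x)-\tfrac12\tau^2\norm e_R^2>\nu/2-\nu/4=\nu/4,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p>2$]
Take $c=0$ and $X=\{x:Ax=b\}$. One solve gives the point $\bar x\in X$ of least
$\ell_2$-norm. If $\bar x=0$ we are done. Otherwise put $\nu=\norm{\bar x}_p^p$, so that
\[
  \err(\bar x)\le\nu\le\norm{\bar x}_2^p\le\norm\xs_2^p\le m^{p/2-1}\norm\xs_p^p .
\]
Starting from $\bar x$, call \Halve{} $k=\lceil\log_2(m^{p/2}/\eps)\rceil$ times,
halving $\nu$ after each call. The final error is at most $\eps\norm\xs_p^p$. An
iteration applies $K_R$ twice, using \eqref{eq:K}, and does $O(m)$ other work.
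\end{proof}

\section{Speedups for General Matrices via One Inverse}\label{sec:dense}

We now bound the cost of a call when $A$ is dense. With the reductions in
Sections~\ref{sec:main} and~\ref{sec:smallp}, which make $O_p(\log\frac m\eps)$ calls
and at most two further solves, this proves Theorem~\ref{thm:dense}.

\begin{theorem}
If $V$ is $\ker A$ or $\im A^\top$ for an explicitly given $A$, and
$\err(x_0)\le\nu$, then $\Halve(x_0,\nu)$ can be run in time
$\Otil_p(m^\omega+m^{2+\frac{p-2}{3p-2}})$.
\end{theorem}

\begin{proof}
Let $R_0$ be the initial metric. Discard dependent rows of $A$ and compute the matrix
$K_0=K_{R_0}$ from \eqref{eq:K}. This takes time $\Otil(m^\omega)$~\cite{IMH82}.

The weight $w_i$ changes only if some iterate $x_t$ differs from $x_0$ by more than
$\rho$ in coordinate $i$. By \eqref{eq:close},
$\norm{x_t-x_0}_p^p\le2^pC\nu=2^pCT\rho^p$, so each iterate has at most $2^pCT$ such
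coordinates. Hence at all times the set $S$ of changed weights has
$|S|=O_p(T^2)=O_p(m^{2/3})$.

Write $R=R_0+UEU^\top$, where $U$ consists of the columns of the identity indexed by
$S$, and $E$ is positive and diagonal. The Woodbury identity for $B^\top RB$ gives
\[
  K_R=K_0-K_0U\bigl(E^{-1}+U^\top K_0U\bigr)^{-1}U^\top K_0 .
\]
Here $U^\top K_0U$ is a submatrix of $K_0$. Using Gaussian elimination, we can thus
apply $K_R$ to a vector in time $O(m^2+|S|^3)=O_p(m^2)$. We do so $8T$ times.
\end{proof}

\section{Other Regression Formulations}

\subsection{Affine transformations in the objective}

Consider minimizing $\norm{Mz-h}_p$ subject to $Az=b$. The vectors $Mz-h$ form an
affine subspace $X$ parallel to $V=M\ker A$, and our arguments apply to any affine
subspace. By \eqref{eq:var}, applying $K_R$ is a weighted least squares problem under
the constraint $Az=0$. The preconditioner for $V^\perp$, which is used when $p<2$, is
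$R^{-1}-R^{-1}K_{R^{-1}}R^{-1}$, by \eqref{eq:K}. So $O_p(m^\theta\log\frac m\eps)$
least squares solves suffice, where $m$ is the number of rows of $M$. If $m$ bounds
all the dimensions, then $X$ can be written in the form \eqref{eq:primal} in time
$\Otil(m^\omega)$, and Theorem~\ref{thm:dense} applies too.

\subsection{The case $1<p<2$}\label{sec:smallp}

We run the algorithm on the dual problem, with exponent $q=\frac p{p-1}>2$. Note that
$\frac{q-2}{3q-2}=\frac{2-p}{2+p}=\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p<2$]
Let $X=\{x:Ax=b\}$ and $V=\ker A$, and let $\xs$ solve \eqref{eq:primal}. Let $\bar x$
be the point of $X$ with least $\ell_2$-norm. We may assume $\bar x\ne0$ and scale so
that $\norm{\bar x}_2=1$. Then $1\le\norm\xs_p\le\sqrt m$. We minimize
\[
  f(z)=\norm z_q^q-q\ip{\bar x}z\qquad\text{over }z\in V^\perp=\im A^\top .
\]
Put $\psi(z)=|z|^{q-2}z$ and $\zs=\sgn(\xs)|\xs|^{p-1}$, so that $\psi(\zs)=\xs$.
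Optimality of $\xs$ means that $\zs\in V^\perp$. As
$\nabla f(\zs)=q(\xs-\bar x)\in V$, the point $\zs$ is the minimizer. Moreover
$\ip{\bar x}\zs=\ip\xs\zs=\norm\xs_p^p=\norm\zs_q^q$, so
$f(0)-f(\zs)=(q-1)\norm\xs_p^p\le qm$.

Start from $0$ with $\nu=qm$ and call \Halve{} $k$ times. By \eqref{eq:close}, the
result $z$ has $\norm{z-\zs}_\infty\le\eta$, where $\eta^q=8^qqm\,2^{-k}$. Output the
orthogonal projection $x$ of $\psi(z)$ onto $X$. Projection does not increase the
$\ell_2$-distance to $\xs$, and $\norm\zs_\infty\le\sqrt m$. So for $\eta\le1$ the mean
value theorem gives
\[
  \norm{x-\xs}_p\le\sqrt m\,\norm{x-\xs}_2\le m\,\norm{\psi(z)-\psi(\zs)}_\infty
  \le mq\,(2\sqrt m)^{q-2}\eta .
\]
For some $k=O_p(\log\frac m\eps)$ this is at most $\eps/3$, and then
$\norm x_p^p\le(1+\eps/3)^2\norm\xs_p^p\le(1+\eps)\norm\xs_p^p$.
\end{proof}

\section{$p$-Norm Optimization on Graphs}

Let $A$ be the vertex-edge incidence matrix of a graph, which we may take to be
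connected. The \emph{flow} problem is \eqref{eq:primal}. The \emph{voltage}, or
labelling, problem minimizes $\norm{A^\top\varphi}_p^p$ with $\varphi$ prescribed on a
nonempty set of vertices.\footnote{The variant in \cite{AKPS19} that minimizes
$\norm{A^\top\varphi}_q$, for $q>2$, subject to $\ip b\varphi=1$ is a rescaling of the
dual problem solved in Section~\ref{sec:smallp}.} In the latter, the vectors
$A^\top\varphi$ form an affine subspace $X$ parallel to the cut space of the graph
obtained by contracting the prescribed vertices. So for both problems and all $p\ne2$,
we run \Halve{} on the cycle space $\ker A$ or the cut space $\im A^\top$ of a graph.
The systems in \eqref{eq:K} are then Laplacian. It remains to account for the error of
a fast solver.

We use the theorem of Kelner, Orecchia, Sidford and Zhu~\cite{KOSZ13}. Given positive
resistances, demands that sum to zero, and $0<\delta<1/2$, their algorithm runs in
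time $\Otil(m\log\frac1\delta)$ and returns vertex potentials and a flow that meets
the demands exactly. With probability at least $1-\delta$, both have relative error at
most $\delta$, in the energy norm, from the electrical ones.

On the cycle space, $K_Rg$ is $R^{-1}g$ minus the electrical flow with the same
demands. On the cut space, $K_Rg=A^\top\varphi$ with $ARA^\top\varphi=Ag$. In each case
the electrical solution has energy norm at most $\norm g_{R^{-1}}$. So the solver
yields a vector \emph{in $V$} within $R$-distance $\delta\norm g_{R^{-1}}$ of $K_Rg$.

\begin{lemma}\label{lem:inexact}
Let $\sigma=\sqrt{\tau\nu}$. Theorem~\ref{thm:halve} still holds if the algorithm
replaces $K_RG$ and $K_Rg$ by vectors in $V$ at $R$-distance at most $\sigma/20$ from
them.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:step} and~\ref{lem:radius} are unaffected. Let $v$ be the substitute
for $K_RG$, and let $d'=-\gamma K_Rg$. Then $\norm{d-d'}_R\le\sigma/20$ and
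$\norm{d'}_R\le21\sigma/20$. The terms $\frac12\norm d_R^2$ in \eqref{eq:dG} and
$-\norm d_R^2$ in \eqref{eq:dx} become
\[
  \tfrac12\norm{d'}_R^2-\ip{d'}d_R=\tfrac12\norm{d-d'}_R^2-\tfrac12\norm d_R^2 .
\]
Inequality \eqref{eq:convex} holds with $v$ in place of $K_RG$, which costs a further
$\gamma\ip g{K_RG-v}\le\norm{d'}_R\,\sigma/20$. The two losses total less than
$\sigma^2/16$ per iteration, and less than $\nu/4$ overall. The proof of
Theorem~\ref{thm:halve} has $\nu/4$ to spare.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
For the starting point $\bar x\in X$, route the demands along a spanning tree, or give
every free vertex one of the prescribed labels. In both cases
$\norm{\bar x}_\infty\le\norm x_1$ for every $x\in X$. So $\norm{\bar x}_2$ is within a
factor $m$ of the least possible, which changes only the constant in the number $k$ of
calls. Scale so that $\norm{\bar x}_2=1$.

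In every call, $\nu$ and $1/\nu$ are at most $(m/\eps)^{O_p(1)}$. By \eqref{eq:close},
so are the entries of $x$, $R$ and $R^{-1}$. The seminorm
$\norm{K_RG}_R=(G^\top K_RG)^{1/2}$ does not grow with $R$, and each update of $G$ adds
at most $\norm{d'}_R$ to it. It therefore stays below $5T\sigma$ as long as the solves
are accurate, so $y$, $g$ and $G$ are polynomially bounded too. Thus
$\delta=(\eps/m)^{O_p(1)}$ meets the hypothesis of Lemma~\ref{lem:inexact}, and a union
bound covers all the solves.

The projection $\bar x+K_I(\psi(z)-\bar x)$ of Section~\ref{sec:smallp} is one more
solve. Its result lies in $X$, and its error is negligible for such $\delta$. The case
$p=2$ is the single projection $\bar x-K_I\bar x$. Voltages are recovered from a point
of $X$ along a spanning tree. Each iteration takes time $\Otil_p(m)$, and the theorem
follows.
\end{proof}

\appendix

\section{Missing Proofs}\label{sec:missing}

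\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
All terms are sums over coordinates, so let $m=1$.

(a) Put $s=x-y$ and $M=\max\{|y|,|s|\}$. Then
$M^{p-2}s^2\le N_y(s)\le2M^{p-2}s^2$, and by Taylor's formula
\[
  D(x,y)=p(p-1)\,s^2\int_0^1(1-t)\,|y+ts|^{p-2}\,dt .
\]
Since $|y+ts|\le2M$, this is at most $p^22^{p-3}M^{p-2}s^2\le8^pN_y(s)$. For the lower
bound, $|y+ts|\ge M/4$ on $[0,\frac14]$ if $|y|\ge|s|/2$, and on $[\frac34,1]$
otherwise. The integral of $1-t$ over either interval is at least $\frac1{32}$. Hence
$D(x,y)\ge4^{-p}M^{p-2}s^2\ge8^{-p}N_y(s)$.

(b) We have $|y|^{p-2}\le2^{p-2}(|x|^{p-2}+|x-y|^{p-2})$ and
$|x-y|^{p-2}s^2\le|x-y|^p+|s|^p$. Together these give
$N_y(s)\le2^{p-1}\bigl(N_x(s)+|x-y|^p\bigr)$.
\end{proof}

\end{document}
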